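\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\e{\epsilon}
\def\dibar{\overline\partial}

\begin{document}
\title[Stein compacts in Levi-flat hypersurfaces]
{An elementary construction of Stein compacts\\ in Levi-flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Forstneri\v c and Laurent-Thi\'ebaut
that a compact strongly pseudoconvex set in a Levi-flat hypersurface is a
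Stein compact when the Levi foliation is given by a closed one-form.
The neighborhoods are built from maxima of explicit pluriharmonic functions.
Only first derivatives of the hypersurface enter, so the result holds for
$\cC^1$ hypersurfaces and continuous one-forms.
\end{abstract}
\maketitle

\section{Introduction}
A {\em Levi-flat} hypersurface in a complex manifold $X$ is a real hypersurface
$M$ carrying a foliation by complex hypersurfaces, its {\em Levi foliation}.
A {\em Stein compact} is a compact subset of $X$ with arbitrarily small open
Stein neighborhoods. This paper is concerned with Stein compacts lying in $M$.

A single closed Stein leaf has small Stein neighborhoods by Siu's theorem
\cite{Siu}. For a compact piece of $M$ the holonomy of the foliation can be an
obstruction, as is shown by examples related to the worm domain \cite{BeF},
\cite{DF}, \cite[\S 8]{FL}; see also \cite{DT} for a discussion of the
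problem in $\C^2$. Forstneri\v c and Laurent-Thi\'ebaut \cite{FL} proved that
there is no obstruction when the foliation comes from a closed one-form.
Our purpose is to give a simpler proof of their theorem, in the following
stronger form.

\begin{theorem}
\label{t1.1}
Let $M$ be a Levi-flat hypersurface of class $\cC^1$ in a complex manifold $X$,
and let $\rho$ be a strongly plurisubharmonic $\cC^2$ function on an open set
$U\subset X$. Suppose that $A=\{x\in M\cap U\colon \rho(x)\le 0\}$ is compact,
and that near $A$ the Levi foliation is defined by a continuous, closed,
nowhere vanishing one-form $\eta$. Then $A$ is a Stein compact.
\end{theorem}

The case $M\in\cC^3$, $\eta\in\cC^2$ is \cite[Theorem 1.1]{FL}.
Our construction also gives the control on the size of the neighborhoods
obtained there. Let $d$ be the distance of a Riemannian metric on $X$.
One calls $A$ {\em uniformly $\cH$-convex} if, for some $c\ge 1$, there are
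open Stein sets $U_1,U_2,\ldots$ with
\begin{equation}
\label{uniform}
   \{d(\,\cdot\,,A)<1/(c\nu)\}\subset U_\nu\subset \{d(\,\cdot\,,A)<c/\nu\}.
\end{equation}

\begin{corollary}
\label{c1.2}
If in Theorem \ref{t1.1} the function $\rho|_{M\cap U}$ has no critical point
on its zero set, then $A$ is uniformly $\cH$-convex.
\end{corollary}

The proof in \cite{FL} extends the local primitives of $\eta$ to functions whose
$\dibar$ vanishes to second order along $M$, by a jet extension theorem for
Cauchy-Riemann functions \cite[p.\ 147]{Bo}. This gives a defining function $v$
whose Levi form vanishes on $M$ together with its first derivatives. One then
chooses regular values of $\rho|_M$ and estimates the Levi forms of the
perturbations $\pm v+\e(\rho-c)$.

We replace these steps by the identity
\begin{equation}
\label{model}
    (\im \zeta)^2=\max_{t\in\R}\, \re\bigl(-(\zeta-t)^2\bigr),\qquad \zeta\in\C.
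\end{equation}
Substituting for $\zeta-t$ a holomorphic equation of the leaf with parameter $t$,
normalized by $\eta$, gives a function which is automatically plurisubharmonic.
By the mean value theorem, the functions obtained in different charts are
asymptotically equal along $M$ (Proposition \ref{p3.1}). One further maximum
glues them together. No jets or regular values are needed, and no Levi form is
computed. Beyond calculus and the basic properties of plurisubharmonic functions
we use only the solution of the Levi problem, on which \cite{FL} relies as well.
The proofs are in \S 3.

Several ingredients have a history. From \cite{FL} we keep the plan of
normalizing a defining function by $\eta$ and absorbing errors by $\rho$; the
link between closed one-forms and defining functions goes back to Barrett
\cite{Ba2} and to Straube and Sucheston \cite{SS}. The parametrization of the
leaves used below is standard \cite{BaF}, and holomorphic equations of a leaf
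adapted to $M$ occur in \cite{Ba1} and \cite[Proposition 8.1]{FL}. The quadratic
expression in \eqref{model} is the exponent of the Gaussian kernel in the
approximation theorem of Baouendi and Tr\`eves \cite{BT}. Gluing by maxima is
Richberg's device \cite{Ri}; for constructions of Stein neighborhoods by patching
see \cite{Co}, \cite{De}, \cite{FW}. To our knowledge, the envelope in
Proposition \ref{p3.1} and the $\cC^1$ statement are new.

\section{Preliminaries}
Let $n=\dim_\C X$, and let $J$ be the complex structure of $X$. Hypersurfaces are
embedded, and $T^\C M=TM\cap J(TM)$. A one-form $\eta$ on $M$ defines the Levi
foliation when $\ker\eta=T^\C M$ at every point. A continuous one-form is
{\em closed} if it is locally the differential of a $\cC^1$ function; for
$\cC^1$ forms this means $d\eta=0$, by Poincar\'e's lemma.

A continuous function is {\em strongly plurisubharmonic} if it is locally the sum
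of a strongly plurisubharmonic $\cC^2$ function and a plurisubharmonic function.
We use the solution of the Levi problem in Narasimhan's form.

\begin{theorem}
\label{Levi}
{\rm (\cite{Na}; see also \cite[Theorem 1]{AN})}
A complex manifold with a continuous strongly plurisubharmonic exhaustion
function is Stein.
\end{theorem}

In proving Theorem \ref{t1.1} we may replace $X$ by any open neighborhood of $A$.
We therefore assume that $U=X$, that $M$ is closed in $X$, and that $\eta$ is
defined on all of $M$. The vectors $Je$, for $e\in TM$ with $\eta(e)>0$, select a
side of $M$. Hence, after shrinking $X$ again, $M=\{r=0\}$ for a $\cC^1$ function
$r$ with $dr(Je)>0$ for all such $e$. The one-forms $\eta$ and $e\mapsto dr(Je)$
on $M$ have the same kernel, so
\begin{equation}
\label{normal}
     \eta(e)=h(y)\,dr_y(Je),\qquad y\in M,\ e\in T_yM,
\end{equation}
for a positive continuous function $h$ on $M$. Extend $h$ to a positive
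continuous function on $X$ and put
\[
     v=hr.
\]
Thus $v$ is continuous and $M=\{v=0\}$.

\section{Envelopes of pluriharmonic functions and Stein compacts}
We first show that $v^2$ is locally asymptotic to a plurisubharmonic function.

\begin{proposition}
\label{p3.1}
Every point $p\in M$ has an open neighborhood $V\subset X$ with a continuous
plurisubharmonic function $\psi\colon V\to\R$ such that
\[
     \psi=v^2+o(v^2)\quad\text{as } v\to 0,\ \text{uniformly on } V.
\]
\end{proposition}

\begin{proof}
Take holomorphic coordinates $(z,w)\in\C^{n-1}\times\C$ centered at $p$ with
$T^\C_pM=\{w=0\}$, and write $\eta=du$ near $p$ with $u(p)=0$. Then $(z,u)$ is a
$\cC^1$ chart on $M$ at $p$. Its inverse has the form
$(z,t)\mapsto (z,\phi(z,t))$ with $\phi\in\cC^1$. The graph of $\phi(\cdot,t)$
is a level set of $u$ and so has complex tangent spaces. Hence $\phi$ is
holomorphic in $z$, and so is $\dot\phi=\partial\phi/\partial t$, being a locally
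uniform limit of difference quotients. The vector $e=(0,\dot\phi(z,t))$ is tangent
to $M$ at $y=(z,\phi(z,t))$, and $\eta(e)=1$. In particular $\dot\phi\ne0$, and
the functions
\[
     f_t(z,w)=\frac{w-\phi(z,t)}{\dot\phi(z,t)}
\]
are holomorphic in $(z,w)$ and jointly continuous in $(z,w,t)$.

For $x=(z,w)$ we have $x-y=\re f_t(x)\,e+\im f_t(x)\,Je$. Using $dr_y(e)=0$,
\eqref{normal} and the mean value theorem we get
\[
     \im f_t(x)=h(y)\,dr_y(x-y),\qquad v(x)=h(x)\,dr_{x'}(x-y)
\]
for some $x'$ on the segment from $y$ to $x$. As $h$ and $dr$ are uniformly
continuous near $p$, and $|x-y|=|\dot\phi|\,|f_t(x)|$, it follows that
\begin{equation}
\label{Taylor}
     v(x)-\im f_t(x)=o(|f_t(x)|)\quad\text{as } f_t(x)\to 0,
\end{equation}
uniformly for $(x,t)$ near $(p,0)$. Moreover $f_t(p)=-t+o(t)$. We can therefore
choose a small $a>0$, and then a small neighborhood $V$ of $p$, so that on $V$
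\begin{equation}
\label{small}
    |v-\im f_t|\le \tfrac12|f_t|\ \ \text{for } |t|\le a,
    \qquad \re f_a<0<\re f_{-a}.
\end{equation}
Define
\[
    \psi=\max_{|t|\le a}\,\re(-f_t^2)
        =\max_{|t|\le a}\,\bigl((\im f_t)^2-(\re f_t)^2\bigr).
\]
This function is continuous on $V$. Being a supremum of pluriharmonic functions,
it is plurisubharmonic.

Fix a point of $V$, at which all functions will now be evaluated. By
\eqref{small} there is $t_0\in(-a,a)$ with $\re f_{t_0}=0$. If the maximum is
attained at $t_1$, then
\[
     0\le(\im f_{t_0})^2\le\psi
      =(\im f_{t_1})^2-(\re f_{t_1})^2\le(\im f_{t_1})^2 .
\]
For both $t=t_0$ and $t=t_1$ we thus have $|\re f_t|\le|\im f_t|$, and
\eqref{small} gives
\[
     |v|\ge |\im f_t|-\tfrac12|f_t|
        \ge\bigl(\tfrac1{\sqrt2}-\tfrac12\bigr)|f_t|\ge\tfrac15|f_t|.
\]
Now \eqref{Taylor} yields $\im f_t=v+o(|v|)$ for these two values of $t$.
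So $\psi$ lies between two quantities of the form $v^2+o(v^2)$, uniformly on $V$.
\end{proof}

\begin{remark}
The closedness of $\eta$ serves only to make the asymptotics independent of the
chart. Had we used a local first integral $u$ with $du=g\eta$, the resulting
function $\psi$ would have been asymptotic to $g^2v^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t1.1}]
Let $W\subset\subset X$ be an open neighborhood of $A$. Cover $M\cap\overline W$
by finitely many sets $V_j$, with functions $\psi_j$, from Proposition
\ref{p3.1}. Choose smooth functions $\chi_j\colon X\to[0,1]$, compactly supported
in $V_j$, with $\max_j\chi_j=1$ in a neighborhood of $M\cap\overline W$.
Note that $\rho>0$ on the compact set $M\cap bW$. Multiplying $\rho$ by a large
constant, which does not change $A$, we arrange that $\rho>2$ on $M\cap bW$ and
that every $\rho+\chi_j$ is plurisubharmonic near $\overline W$.

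Put $C=2+\max_{\overline W}|\rho|$. As $\e\downarrow 0$, the compact sets
\[
     T_\e=\{x\in\overline W\colon v(x)^2\le C\e^2\}
\]
decrease to $M\cap\overline W$. For all small $\e>0$ we therefore have
\begin{itemize}
\item[(a)] $\max_j\chi_j=1$ on $T_\e$,
\item[(b)] $\rho>2$ on $T_\e\cap bW$, and
\item[(c)] $|\psi_j-v^2|<\e^2/2$ on $T_\e\cap V_j$ for every $j$.
\end{itemize}
Fix such an $\e$ and set
\[
    \Psi(x)=\max_{j\colon x\in V_j}
            \bigl(\rho(x)+\chi_j(x)+\e^{-2}\psi_j(x)\bigr),\qquad x\in T_\e.
\]
By (a) and (c),
\begin{equation}
\label{sandwich}
    \rho+\e^{-2}v^2+\tfrac12<\Psi<\rho+\e^{-2}v^2+\tfrac32 .
\end{equation}
By (c) and the first of these inequalities, an index $j$ with $\chi_j(x)=0$ does
not attain the maximum at $x$. If $x_0\notin V_j$, then $\chi_j$ vanishes near
$x_0$. So near any $x_0\in T_\e$ the maximum may be taken over the fixed set of
indices $j$ with $x_0\in V_j$. Hence $\Psi$ is continuous on $T_\e$ and
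plurisubharmonic in its interior.

On $A$ we have $\Psi<3/2$ by \eqref{sandwich}. At a point of $T_\e$ which lies in
$bW$ or satisfies $v^2=C\e^2$ we have $\rho+\e^{-2}v^2\ge2$, and so $\Psi>2$.
These points include the boundary of $T_\e$. Therefore
\[
     \Omega_\e=\{x\in T_\e\colon\Psi(x)<2\}
\]
is open, $A\subset\Omega_\e\subset W$, and $\tau=\rho-\log(2-\Psi)$ is a
continuous strongly plurisubharmonic exhaustion function of $\Omega_\e$.
By Theorem \ref{Levi}, $\Omega_\e$ is Stein.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.2}]
We keep $W$ and the notation of the previous proof. For $\e=1/\nu$ with $\nu$
large, let $U_\nu=\Omega_\e\cap\{\rho<\e\}$. This set is exhausted by
$\tau-\log(\e-\rho)$, so it is Stein. Put $m=\max\{|v|,\rho\}$. If $\e\le 1/4$,
then \eqref{sandwich} and the definition of $T_\e$ give
\[
    \{x\in W\colon m(x)<\e/2\}\subset U_\nu\subset
    \{x\in W\colon m(x)\le\sqrt C\,\e\}.
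\]
Near a point of $A$ where $\rho<0$ we have $A=\{r=0\}$ and $m=|v|$. Near a point
of $A$ where $\rho=0$, the functions $r$ and $\rho$ are part of a $\cC^1$
coordinate system in which $A=\{r=0,\ \rho\le0\}$. In both cases $m$ is locally
comparable to $d(\,\cdot\,,A)$. Since $m>0$ off $A$, the two functions are
comparable on $\overline W$. This proves \eqref{uniform} for all $\nu$ from some
$\nu_0$ on. For $\nu<\nu_0$ take $U_\nu=U_{\nu_0}$ and increase $c$.
\end{proof}

\end{document}
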